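# A short proof of the trace formula at a degenerate maximum of the potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Camus computed the contribution of a degenerate maximum of the potential to the semiclassical trace formula. We give a short proof that needs no normal form. Conservation of energy shows that the rescaled phase has no critical point on a shell around the equilibrium. The Mellin transform of the trace integral can then be written down at once, and one formula gives the leading coefficient in all cases. The proof works on any bounded time interval and gives closed-form constants. It also shows that the original statement needs two corrections.

## 1. The theorem

Let $V\in C^\infty(\mathbb R^n)$ be real and bounded below. Let $P=-h^2\Delta+V$, with symbol $p(z)=|\xi|^2+V(x)$, where $z=(x,\xi)$. We translate the critical point and the critical energy to $0$, and assume
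$$V(x)=V_{2k}(x)+O(|x|^{2k+1}),\qquad k\ge2,$$
where $V_{2k}$ is a negative definite homogeneous polynomial of degree $2k$.

Let $\psi\in C_c^\infty(\mathbb R^{2n})$ and $\Theta\in C_c^\infty(\mathbb R)$ equal $1$ near the origin. The localized trace, called $\gamma_{z_0}$ in [1], is
$$\gamma(h)=\operatorname{Tr}\big(\psi^w(x,hD)\,\varphi(P/h)\,\Theta(P)\big).$$
We write $\hat\varphi(t)=\int e^{itu}\varphi(u)\,du$ and $u_\pm=\max(\pm u,0)$, and set
$$\alpha=\frac n2+\frac n{2k},\qquad 
K=\int e^{-|\xi|^2-|V_{2k}(x)|}\,dz=\frac{\pi^{n/2}}{2k}\,\Gamma\Big(\frac n{2k}\Big)\int_{\mathbb S^{n-1}}|V_{2k}(\eta)|^{-n/2k}\,d\eta .$$

**Theorem.** For every $T>0$ there is a neighbourhood $\Omega$ of $0\in\mathbb R^{2n}$ with the following property. If $\operatorname{supp}\psi\subset\Omega$ and $\hat\varphi\in C_c^\infty((-T,T))$, then as $h\to0$,
$$(2\pi h)^n\gamma(h)\sim\sum_{l\ge0}h^{\alpha+l/k}\big(A_l(\varphi)+B_l(\varphi)\log h\big)+\sum_{j\ge1}h^jW_j(\varphi).\tag{1}$$

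**(a)** The first series is the contribution of the equilibrium. The $A_l$ and $B_l$ are tempered distributions independent of $\psi$ and $\Theta$. Moreover, $B_l=0$ unless $\alpha+l/k$ is an integer.

**(b)** Its leading coefficient, as a distribution in $u$, is the following.

(i) If $\alpha\notin\mathbb N$, then $B_0=0$ and
$$A_0=\frac{K}{\Gamma(\alpha)\sin\pi\alpha}\Big(\sin\frac{\pi n}2\;u_+^{\alpha-1}+\sin\frac{\pi n}{2k}\;u_-^{\alpha-1}\Big).$$

(ii) If $\alpha\in\mathbb N$ and $n$ is odd, then
$$B_0=\frac{(-1)^\alpha K}{\pi\,\Gamma(\alpha)}\,\sin\frac{\pi n}2\;u^{\alpha-1}.$$

(iii) If $\alpha\in\mathbb N$ and $n$ is even, then $B_0=0$ and
$$A_0=\frac{K}{2\,\Gamma(\alpha)}\Big((-1)^{n/2k}u_+^{\alpha-1}+(-1)^{n/2}u_-^{\alpha-1}\Big).$$

**(c)** The second series consists of Weyl terms, as at a regular energy: $W_j(\varphi)$ is a linear combination of $\hat\varphi(0),\dots,\hat\varphi^{(j-1)}(0)$. For $n\ge2$,
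$$W_1(\varphi)=\hat\varphi(0)\int\psi\,d\mu,$$
where $\mu$ is the Liouville measure on $\{p=0\}\setminus\{0\}$, that is, surface measure divided by $|\nabla p|$.

An integer power of $h$ can occur in both series. The proof fixes how its coefficient is divided between them.

## 2. Previous work and what is new

Trace formulae at nondegenerate critical levels are due to Brummelhuis, Paul and Uribe [4] and to Khuat-Duy [5]. Camus treated degenerate minima of the potential in [2] and degenerate maxima in [1]. His related paper [3] on fiber integrals treats homogeneous leading parts with an isolated critical point, which does not cover $|\xi|^2+V_{2k}(x)$.

The theorem above is the main theorem of [1], sharpened and with two corrections. The statement in [1] omits the Weyl series, and it lacks a factor $\operatorname{sgn}u$ when $\alpha+n$ is an odd integer. Section 5 compares the statements and proves that both corrections are necessary.

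The proof in [1] is the only one I know. After the standard WKB reduction, it takes the following steps.

1. It excludes short periodic orbits by Yorke's theorem.
2. It computes the $(2k-1)$-jet of the flow and the $2k$-jet of the generating function.
3. It brings the phase to a normal form, using polar coordinates in $x$ and in $\xi$ and three more changes of variables.
4. It splits the model integral into two regions, blows up again, and continues Mellin integrals by Bernstein–Sato identities.
5. It evaluates the residues through separate integrals for simple and double poles.

**The new contribution is the proof.** Items 1 and 3 disappear. Item 2 is replaced by conservation of energy. Item 4 becomes non-stationary phase and one-variable integration by parts. Item 5 becomes the single formula (11).

The argument also gives more:

- The time $T$ is arbitrary.
- The half-integer steps $h^{j/2}$ allowed in [1] are not needed.
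- All constants are explicit.
- The energy surface need not be compact, and it may contain other critical points.

The tools are classical. Applying non-stationary phase shell by shell is common in harmonic analysis; see for example [8]. The Mellin transform is also used in [1, 3]. The pattern of two series, with logarithms where their exponents meet, is that of the singular asymptotics lemma of Brüning and Seeley [6]; see also [7]. No result from [1–8] is used below.

## 3. The standard WKB reduction

This is the textbook construction [10, Chapter 10], which is also the starting point of [1]. We recall it to show that it holds for $|t|\le T$. All estimates are uniform on that interval.

Let $\Phi_t$ be the flow of $\dot x=2\xi$, $\dot\xi=-\nabla V$. Since $V'(0)=0$ and $V''(0)=0$,
$$\Phi_t(y,\xi)=(y+2t\xi,\xi)+O(|(y,\xi)|^2).$$
Put $\kappa_t(y,\xi)=(x,\xi)$, where $x$ is the position component of $\Phi_t(y,\xi)$. By the inverse function theorem and compactness of $[-T,T]$, there are balls $U,U'$ about $0$ such that each $\kappa_t$ maps $U$ diffeomorphically onto a set containing $U'$. The inverse is $(x,\xi)\mapsto(Y,\xi)$, with
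$$Y(t,z)=x-2t\xi+O(|z|^2).\tag{2}$$
The method of characteristics gives a smooth function $S(t,z)$, for $z\in\kappa_t(U)$, with
$$\partial_tS+p(x,\partial_xS)=0,\qquad S(0,z)=x\cdot\xi,\qquad (x,\partial_xS)=\Phi_t(Y,\xi).\tag{3}$$

The left symbol of $\psi^w$ is $e^{ihD_x\cdot D_\xi/2}\psi$. It has an expansion $\sum h^j\psi_j$ in the Schwartz space, with $\psi_0=\psi$ and $\operatorname{supp}\psi_j\subset\operatorname{supp}\psi$. For $\operatorname{supp}\psi\subset U$, solve the transport equations
$$(\partial_t+2\partial_xS\cdot\partial_x+\Delta_xS)\,a_j=i\Delta_xa_{j-1},\qquad a_j|_{t=0}=\psi_j,\qquad a_{-1}=0,$$
along the curves $t\mapsto\kappa_t(y,\xi)$.

Each $a_j(t,\cdot)$ is linear in $\psi$ and supported in $\kappa_t(\operatorname{supp}\psi)$. Hence its germ at $z=0$ is the same for all our cutoffs $\psi$. Also $\partial_xS=\xi+O(|z|^2)$, so $\partial_xS$ and $\Delta_xS$ vanish at $z=0$. Therefore $a_0(t,0)=1$.

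**Lemma.** There is $C=C(n)$ such that, for every $N$,
$$(2\pi h)^n\gamma(h)=\sum_{j\le N}h^jI_{a_j}(h)+O(h^{N-C}),\tag{4}$$
where
$$I_a(h)=\frac1{2\pi}\iint e^{i(S-x\cdot\xi)/h}\,\hat\varphi(t)\,a(t,z)\,dz\,dt .$$

*Proof.* Let $E_b(t)$ be the operator with kernel $(2\pi h)^{-n}\int e^{i(S-y\cdot\xi)/h}\,b\,d\xi$. It is the unitary semiclassical Fourier transform followed by the operator with kernel $(2\pi h)^{-n/2}e^{iS/h}b$. The trace norm of an operator is bounded by a fixed Schwartz seminorm of its kernel. So $E_b(t)$ has trace norm $O(h^{-C})$ when $b$ is smooth with compact support. The same holds at $t=0$ for $b$ bounded in the Schwartz space.

Take $b=\sum_{j\le N}h^ja_j$. Equation (3) and the transport equations give
$$(hD_t+P)E_b=-h^{N+2}E_{\Delta_xa_N}.$$
By Duhamel's formula, $e^{-itP/h}\psi^w=E_b(t)+O(h^{N-C})$ in trace norm.

We may drop $\Theta$, because $\|(1-\Theta(P))\varphi(P/h)\|=O(h^\infty)$ by the spectral theorem. Now use $\varphi(P/h)=\frac1{2\pi}\int\hat\varphi(t)e^{-itP/h}dt$ and integrate the kernel of $E_b(t)$ over the diagonal. ∎

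## 4. Proof of the theorem

For real $r$, put
$$\delta_rz=(rx,r^k\xi),\qquad p_0(z)=|\xi|^2+V_{2k}(x),\qquad \rho(z)=|\xi|^2-V_{2k}(x).$$
The dilation $\delta_r$ multiplies $p_0$ and $\rho$ by $r^{2k}$, and volume by $|r|^{2k\alpha}$. The shell $\mathcal C=\{1\le\rho\le2\}$ is compact and avoids $0$. On it $\nabla p_0\ne0$, because $x\cdot\nabla V_{2k}=2kV_{2k}<0$ for $x\neq0$.

### Step 1. The rescaled phase has no critical point on the shell

By (3) and conservation of energy, $\partial_tS=-p(Y,\xi)$. Hence
$$S-x\cdot\xi=-t\,q(t,z),\qquad q(t,z)=|\xi|^2+\int_0^1V\big(Y(\theta t,z)\big)\,d\theta .\tag{5}$$
Since $k\ge2$, (2) gives $Y(t,\delta_rz)=rx+O(r^2)$ for bounded $z$. Thus $q(t,\delta_rz)=r^{2k}p_0(z)+O(|r|^{2k+1})$. By Taylor's formula,
$$Q(t,r,z)=r^{-2k}q(t,\delta_rz)$$
is smooth across $r=0$, with $Q(t,0,z)=p_0(z)$. So there is $r_0>0$ such that $Q$ is defined and $\nabla_zQ\neq0$ for $|t|\le T$, $|r|\le2r_0$ and $z\in\mathcal C$.

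Choose $\Omega\subset U$ so small that $\kappa_t(\Omega)\subset\{\rho<r_0^{2k}\}$ for all $|t|\le T$. Let $a$ be any one of the $a_j$.

### Step 2. Decomposition into shells

Take $\chi_0\in C_c^\infty((1,2))$ with $\chi_0\ge0$ and $\int\chi_0(v)\,dv/v=2k$. Then $\chi=\chi_0\circ\rho$ satisfies
$$\int_0^\infty\chi(\delta_{1/r}z)\,\frac{dr}r=1\qquad(z\ne0).\tag{6}$$
Insert (6) into $I_a$ and replace $z$ by $\delta_rz$. This gives
$$I_a(h)=\frac1{2\pi}\int_{\mathbb R}\hat\varphi(t)\int_0^\infty H\Big(t,r,\frac{tr^{2k}}h\Big)\,r^{2k\alpha-1}\,dr\,dt,\tag{7}$$
where
$$H(t,r,\sigma)=\int e^{-i\sigma Q(t,r,z)}\,a(t,\delta_rz)\,\chi(z)\,dz .$$
The function $H$ has three properties.

- It is smooth, and it vanishes for $|r|\ge r_0$ by the choice of $\Omega$.
- It and all its derivatives are uniformly $O(|\sigma|^{-\infty})$. This is non-stationary phase, which applies by Step 1.
- It is even in $r$, because the substitution $z\mapsto\delta_{-1}z$ preserves $\chi(z)\,dz$.

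### Step 3. The expansion

We use one elementary fact [9, §3.2]. For a Schwartz function $f$ and $\operatorname{Re}\lambda>0$, integration by parts gives
$$\int_0^\infty v^{\lambda-1}f(v)\,dv=\frac{(-1)^N}{\lambda(\lambda+1)\cdots(\lambda+N-1)}\int_0^\infty v^{\lambda+N-1}f^{(N)}(v)\,dv .\tag{8}$$
So the left side continues meromorphically in $\lambda$. It has at most simple poles at $\lambda=-m$, for $m=0,1,\dots$, with residues $f^{(m)}(0)/m!$. It decays rapidly as $|\operatorname{Im}\lambda|\to\infty$ in vertical strips, with bounds given by seminorms of $f$.

In particular, the distributions $t_\pm^{-s}$ have simple poles at $s=j=1,2,\dots$. The residue at $j$ is a multiple of the $(j-1)$-th derivative at $t=0$.

Let $0<\operatorname{Re}s<\min(1,\alpha)$. Take the Mellin transform of (7) and substitute $\sigma=|t|r^{2k}/h$ for $h$:
$$M(s):=\int_0^\infty I_a(h)\,h^{-s-1}dh=\frac1{2\pi}\sum_\pm\big\langle t_\pm^{-s},\,\hat\varphi(t)\,G_\pm(t,s)\big\rangle,\tag{9}$$
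$$G_\pm(t,s)=\int_0^\infty\!\!\int_0^\infty r^{2k(\alpha-s)-1}\,\sigma^{s-1}\,H(t,r,\pm\sigma)\,d\sigma\,dr .$$
All these integrals converge absolutely.

Apply (8) in $r$. Then $G_\pm$ continues meromorphically to $\operatorname{Re}s>0$, with values in $C^\infty([-T,T])$. Since $H$ is even in $r$, its only possible poles are simple poles at $s=\alpha+l/k$, $l\ge0$.

Apply (8) in $t$. This continues $M$ to $\operatorname{Re}s>0$ and adds poles at the positive integers. Applying (8) in $\sigma$ as well shows that $M$ decays rapidly in vertical strips.

We may therefore use Mellin inversion, $I_a(h)=\frac1{2\pi i}\int_{\operatorname{Re}s=c}h^sM(s)\,ds$ with $c>0$ small, and move the line to the right. If $L>c$ is not a pole, we get
$$I_a(h)=-\sum_{0<s_0<L}\operatorname*{Res}_{s=s_0}\,h^sM(s)+O(h^L).$$

Near a pole $s_0$, write
$$G_\pm(t,s)=\frac{g_\pm(t)}{s_0-s}+R_\pm(t,s),$$
with $R_\pm$ holomorphic.

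The part $R_\pm$ contributes only if $s_0$ is an integer $j$. It then gives $h^j$ times a linear combination of $\hat\varphi(0),\dots,\hat\varphi^{(j-1)}(0)$, which is a Weyl term.

The part $g_\pm$ vanishes unless $s_0=\alpha+l/k$. In that case
$$g_\pm(t)=\frac1{2k\,(2l)!}\int_0^\infty\sigma^{s_0-1}\,\partial_r^{2l}H(t,0,\pm\sigma)\,d\sigma ,$$
which depends only on the germ of $a$ at $z=0$, and so not on $\psi$. Define $A$ and $B$ by
$$Z(s):=\frac1{2\pi}\sum_\pm\langle t_\pm^{-s},\hat\varphi\,g_\pm\rangle=\frac{B}{s-s_0}+A+O(s-s_0).\tag{10}$$
The contribution of $g_\pm$ is
$$\operatorname*{Res}_{s=s_0}\frac{h^sZ(s)}{s-s_0}=h^{s_0}(A+B\log h).$$
Here $B=0$ unless $s_0$ is an integer. Both $A$ and $B$ are bounded by a $C^m$ norm of $\hat\varphi$, so they extend to tempered distributions in $\varphi$.

Multiplication by $h^j=h^{jk/k}$ preserves the form of both series. Summing over $j$ in (4) proves (1), part (a), and the first assertion of (c). Only $a=a_0$ contributes to $A_0$, $B_0$ and $W_1$.

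### Step 4. The leading coefficients

Take $a=a_0$ and $s_0=\alpha$. Since $a_0(t,0)=1$, the substitution $\sigma=r^{2k}$ gives
$$g_\pm=\int_0^\infty r^{2k\alpha-1}\int e^{\mp ir^{2k}p_0(z)}\chi(z)\,dz\,dr,$$
which is independent of $t$.

Insert the factor $e^{-\varepsilon r^{2k}\rho(z)}$. The functions $e^{-\nu\rho}\chi$, $\nu\geq0$, are bounded in $C_c^\infty$. So the inner integral is $O(r^{-\infty})$ uniformly in $\varepsilon\ge0$, and dominated convergence applies. For $\varepsilon>0$ we may undo the dilation and use (6). With $\beta=\frac n2-\frac n{2k}$, we obtain
$$g_\pm=\lim_{\varepsilon\downarrow0}\int e^{\mp ip_0-\varepsilon\rho}\,dz=\lim_{\varepsilon\downarrow0}K(\varepsilon\pm i)^{-n/2}(\varepsilon\mp i)^{-n/2k}=Ke^{\mp i\pi\beta/2}.$$

Euler's integral $\int_0^\infty t^{-s}e^{-wt}dt=\Gamma(1-s)w^{s-1}$, with $w\to\mp iu$ from $\operatorname{Re}w>0$, gives the standard formula
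$$\langle t_\pm^{-s},\hat\varphi\rangle=\Gamma(1-s)\int\Big(e^{\pm i\pi(1-s)/2}\,u_+^{s-1}+e^{\mp i\pi(1-s)/2}\,u_-^{s-1}\Big)\varphi(u)\,du .$$
It holds for $0<\operatorname{Re}s<1$, and hence by continuation for $\operatorname{Re}s>0$. Substitute into (10) and use $\Gamma(s)\Gamma(1-s)=\pi/\sin\pi s$:
$$\boxed{\,Z(s)=\frac{K}{\Gamma(s)\sin\pi s}\int\Big(\sin\frac{\pi(s+\beta)}2\;u_+^{s-1}+\sin\frac{\pi(s-\beta)}2\;u_-^{s-1}\Big)\varphi(u)\,du .}\tag{11}$$
At $s=\alpha$, the two sines under the integral are $\sin\frac{\pi n}2$ and $\sin\frac{\pi n}{2k}$. The three cases of (b) follow.

(i) If $\alpha\notin\mathbb N$, then $Z$ is regular at $\alpha$ and $A_0(\varphi)=Z(\alpha)$.

(ii) If $\alpha\in\mathbb N$ and $n$ is odd, then $\sin\frac{\pi n}{2k}=(-1)^{\alpha-1}\sin\frac{\pi n}2$. The bracket at $s=\alpha$ is therefore $\sin\frac{\pi n}2\,u^{\alpha-1}$. The residue of $1/\sin\pi s$ is $(-1)^\alpha/\pi$, which gives $B_0$.

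(iii) If $\alpha\in\mathbb N$ and $n$ is even, then $n/2$ and $n/2k$ are integers, so both sines vanish. Their quotients by $\sin\pi s$ tend to $\frac12(-1)^{n/2k}$ and $\frac12(-1)^{n/2}$. Thus $Z$ is regular at $\alpha$, and $A_0(\varphi)=Z(\alpha)$ is as stated.

It remains to find $W_1$ for $n\ge2$. Then $\alpha>1$, so the integrals $G_\pm(0,1)$ converge, and the pole of (9) at $s=1$ gives
$$W_1(\varphi)=\hat\varphi(0)\int_0^\infty\Big[\frac{r^{2k(\alpha-1)}}{2\pi}\int_{\mathbb R}H(0,r,\sigma)\,d\sigma\Big]\frac{dr}r .$$
We have $q(0,\cdot)=p$ and $a_0(0,\cdot)=\psi$. Undo the dilation and put $\sigma=\tau r^{2k}$. By the coarea formula and Fourier inversion, the bracket equals
$$\frac1{2\pi}\int_{\mathbb R}\int e^{-i\tau p}\,\psi\,(\chi\circ\delta_{1/r})\,dz\,d\tau=\int\psi\,(\chi\circ\delta_{1/r})\,d\mu .$$
Now (6) gives (c). ∎

## 5. Comparison with the original statement

The main theorem of [1], in the arXiv version, asserts an expansion of $\gamma$ in the terms $h^{-n+\alpha+j/2+l/k}(\log h)^m$, $m\in\{0,1\}$, with tempered coefficients. The leading term is $h^{\alpha-n}\int_{\mathbb S^{n-1}}|V_{2k}|^{-n/2k}$ times the pairing of $\varphi$ with the distribution below. The constants are nonzero and depend only on $n$ and $k$.

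| | $n$ odd | $n$ even |
|---|---|---|
| $\alpha\notin\mathbb N$ | $C^+u_+^{\alpha-1}+C^-u_-^{\alpha-1}$ | $C^-u_-^{\alpha-1}$ |
| $\alpha\in\mathbb N$ | $C\,\lvert u\rvert^{\alpha-1}\log h$ | $C\,\lvert u\rvert^{\alpha-1}$ |

The first series in (1) has the asserted form, with only $j=0$ needed.

Case (i) gives the first row. Indeed, $\sin\frac{\pi n}2=0$ exactly when $n$ is even. Also $\sin\frac{\pi n}{2k}\ne0$, since $2k\mid n$ would make $\alpha$ an integer.

In cases (ii) and (iii), the leading coefficient is a nonzero multiple of $(\operatorname{sgn}u)^{\alpha+n}|u|^{\alpha-1}$. This is the second row when $\alpha+n$ is even.

Two differences remain, and neither can be removed.

**The Weyl series.** Let $n\ge2$, $\psi\geq0$ and $\int\varphi\ne0$. The surface $\{p=0\}$ accumulates at $0$, so $\int\psi\,d\mu>0$. By (c), $\gamma$ has exact order $h^{1-n}$, which is larger than $h^{\alpha-n}|\log h|$. The statement in [1] must therefore be read as describing the contribution of the equilibrium, that is, the first series. This series is the whole expansion when $\hat\varphi$ vanishes to infinite order at $0$. When $n=1$ we have $\alpha<1$, so its first term precedes all Weyl terms.

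**The sign when $\alpha+n$ is an odd integer.**

- Suppose $n$ is odd and $\alpha$ is even, as for $n=k=3$. Take $\varphi$ odd with $\int u^{\alpha-1}\varphi\ne0$. The entry in the table vanishes on $\varphi$, but $B_0(\varphi)\ne0$.
- Suppose $n$ is even and $\alpha$ is odd, as for $n=4$, $k=2$. Take $\hat\varphi\geq0$, nonzero and supported in $(0,T)$. All moments of $\varphi$ vanish, so the entry in the table and all Weyl terms vanish. But (10) gives $A_0(\varphi)=\frac{g_+}{2\pi}\int t^{-\alpha}\hat\varphi(t)\,dt\ne0$.

## 6. Two complements

**Large cutoffs.** Assume, as in [1], that $0$ is the only critical point of $p$ on $\{p=0\}$. Then the theorem also holds for any fixed $\psi\in C_c^\infty$ equal to $1$ near $0$, provided $T$ is small.

To see this, subtract a cutoff with small support. It suffices to show that a symbol $\psi$ vanishing near $0$ produces only Weyl terms. For small $T$, the map $\kappa_t$ is $C^1$-close to the identity on a ball containing $\operatorname{supp}\psi$, so (4) and (5) hold. At each point of $\operatorname{supp}\psi$, either $p\neq0$ or $\nabla p\ne0$. Since $q(0,\cdot)=p$, a partition of unity and a smaller $T$ leave two cases.

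- If $\partial_t(tq)\ne0$ on $\operatorname{supp}a$, then $I_a=O(h^\infty)$.
- If $\nabla_zq\ne0$ on $\operatorname{supp}a$, then $F(t,\tau)=\int e^{-i\tau q}a\,dz$ and its derivatives decay rapidly in $\tau$. We have $I_a=\frac h{2\pi}\int\hat\varphi(h\tau)F(h\tau,\tau)\,d\tau$. Taylor's formula in $h$ gives a series as in (c).

**Degenerate saddles.** Steps 1–3 use the sign of $V_{2k}$ only to define $\rho$ and to see that $\nabla p_0\ne0$ away from $0$. Take instead $\rho=|\xi|^2+|x|^{2k}$. The same steps then prove (1), part (a) and the first assertion of (c) whenever $\nabla V_{2k}\ne0$ on $\mathbb R^n\setminus\{0\}$. An example is $V_4=x_1^4-x_2^4$.
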